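\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{mnthm}{Theorem}
\renewcommand\themnthm{\Alph{mnthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newcommand\rmrk[1]{\smallskip\par\emph{#1. }}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\g{\mathfrak g}
\newcommand\n{\mathbf n}
\newcommand\F{\mathcal F}
\newcommand\W{\mathcal W}
\newcommand\M{\mathcal M}
\newcommand\V{\mathcal V}
\newcommand\X{\mathcal X}
\newcommand\N{\mathcal N}
\newcommand\bH{\mathbf H}
\newcommand\bL{\mathbf L}
\newcommand\bR{\mathbf R}
\newcommand\bZ{\mathbf Z}
\newcommand\am{\mathrm a}
\newcommand\mm{\mathrm m}
\newcommand\nm{\mathrm n}
\newcommand\ld{\lambda}
\newcommand\SU{\mathrm{SU}}
\newcommand\sect{\mathrm{Sect}}
\newcommand\re{\operatorname{Re}}

\begin{document}

\title{Fourier term modules for SU(2,1) and the Capelli determinant}
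\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruggeman and Miatello determined the structure of the abelian and non-abelian Fourier term modules on $\SU(2,1)$, with no growth condition imposed. Their proof uses computer algebra and many case distinctions. We give a short proof of their four main theorems that can be checked by hand. The Capelli determinant reduces every $K$-type, for all values of the parameters, to one Bessel or Whittaker equation. We also decide exactly when the special non-abelian submodules are isomorphic.
\end{abstract}

\maketitle

\section{Introduction}

The Fourier expansion of an automorphic form on $G=\SU(2,1)$ is taken along a Heisenberg group $N$. Some terms belong to characters of $N$, the others to Stone-von Neumann representations. Each term lies in a $(\g,K)$-module of functions on $G$, called a Fourier term module. With Poincar\'e series in mind, Bruggeman and Miatello described these modules without assumptions on growth. Their four main theorems are in \cite[\S1.1]{BM}. The proofs run through Sections 6--14 of that paper and rely on a Mathematica notebook.

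We derive these theorems from one determinant expansion and one second order differential equation. We label $K$-types by pairs $(x,y)$, and characters of the center $ZU(\g)$ of the enveloping algebra by cubic polynomials $P$. The product of two opposite shift operators is a value of $P$, and one of the upward shift operators is always injective. So every $K$-type can be moved to a line $x=\ld$ with $P(\ld)=0$. On that line the eigenfunction condition is a scalar equation for a single component. This works equally for generic, integral and singular characters. We need no coupled systems of eigenfunction equations, no meromorphic families with their zeros divided out, and no study of intersections of kernels.

Several ingredients are known. The relation between the Capelli determinant and raising and lowering operators belongs to the theory of Mickelsson algebras; see Molev \cite[\S2.3]{Mo}. Taniguchi \cite{Ta} combined shift operators with central elements to find the composition series of the Whittaker modules of moderate growth for $\mathrm U(n,1)$, for regular integral characters. He also treated generic characters for general groups, using results of Lynch, Matumoto and Wallach. That work concerns characters of $N$ only. Koseki and Oda \cite{KO} and Ishikawa \cite{Is} obtained Bessel and Whittaker equations from shift operators for distinguished $K$-types. From \cite{BM} we take the setting, the third solution $V_{\kappa,\mu}$, and the idea that one extreme component determines a vector killed by a downward shift. Lemmas \ref{lem-sub} and \ref{lem-diff} are versions of results in \cite[\S\S6--8]{BM}, and are proved here. What we add is the uniform reduction in Proposition~\ref{prop-ode} and its use for all $K$-types and all three boundary conditions.

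We use no result of \cite{BM}. We quote only basic facts on $(\g,K)$-modules, the Capelli generators of $ZU(\g)$, and the classical facts in the appendix.

\subsection{Overview of the main results}
We use the Iwasawa decomposition $G=NAK$ and the elements $\am(t)\in A$ and $\mm(\zeta)\in K$ of \cite{BM}; see \S\ref{sect-diff}. The $K$-types $\tau^h_p$ have dimension $p+1$, with $h\equiv p\bmod 2$. For $j\in\ZZ$ put
\[ \sect(j)=\bigl\{\tau^h_p : h=2j+3(a-b),\ p=a+b,\ a,b\in\ZZ_{\ge0}\bigr\}. \]
By $V_{h,p}$ we denote the isotypic subspace of type $\tau^h_p$ in a module $V$.

\rmrk{Spectral parameters}
For $(j,\nu)\in\ZZ\times\CC$ the principal series $H_K^{j,\nu}$ consists of the $K$-finite functions with $F(n\am(t)\mm(\zeta)k)=t^{2+\nu}\zeta^jF(k)$. Let $\psi=\psi[j,\nu]$ be the character by which $ZU(\g)$ acts on it, and let $J(\psi)$ be the set of all $j$ that occur for this $\psi$. Each $j\in J(\psi)$ determines $\nu$ up to sign. We fix a choice $\nu_j$ with $\re\nu_j\ge0$.

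The character is \emph{integral} if $\nu\equiv j\bmod2$ and $(j,\nu)\ne(0,0)$, and \emph{generic} otherwise. In the integral case $J(\psi)$ consists of the numbers $j$ and $\frac12(-j\pm3\nu)$. We list them, with repetitions, as $j_l\le j_+\le j_r$.

\rmrk{Fourier term modules}
For $\beta\in\CC^*$ the space $\F_\beta$ consists of the $K$-finite smooth functions with $F(ng)=\chi_\beta(n)F(g)$. For $\n=(\ell,c,d)$ with $\ell\in\frac12\ZZ_{\ne0}$, $c\in\ZZ\bmod2\ell$ and $d$ odd, put
\[ m_0(j)=\tfrac16\,\mathrm{Sign}(\ell)\,(d-2j)-\tfrac12 . \]
The space $\F_\n$ is spanned by the functions $n\am(t)k\mapsto\vartheta_m(n)f(t)\Phi(k)$. Here $f$ is smooth, $\Phi$ is $K$-finite with $\Phi(\mm(\zeta)k)=\zeta^{j}\Phi(k)$ for some $j\in\ZZ$, and $m=m_0(j)\in\ZZ_{\ge0}$. The characters $\chi_\beta$ and the theta functions $\vartheta_m$ are recalled in \S\ref{sect-diff}.

Let $\N$ stand for $\beta$ or $\n$. The \emph{Fourier term module} $\F_\N^\psi$ is the subspace of $\F_\N$ on which $ZU(\g)$ acts by $\psi$. We put
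\[ J_\beta=J(\psi),\qquad J_\n=\{j\in J(\psi): m_0(j)\in\ZZ_{\ge0}\}. \]

\rmrk{Boundary behavior}
Three subspaces of $\F^\psi_\N$ are defined by conditions on all the functions $t\mapsto F(n\am(t)k)$.
\begin{itemize}
\item $\W^\psi_\N$: these functions and all their derivatives decay exponentially as $t\uparrow\infty$.
\item $\V^\psi_\n$: they extend holomorphically to $\CC\smallsetminus(-\infty,0]$, and have the same decay along the negative imaginary axis.
\item $\M^\psi_\N$: the span of the elements that are $\nu_j$-regular for some $j\in J(\psi)$. Here \emph{$\nu$-regular} means of the form $t^{2+\nu}$ times an entire function.
\end{itemize}
Let $\X$ be $\W$ or $\M$, or $\V$ if $\N=\n$. For $j\in J_\N$ let $\X^j_\N$ be the sum of the isotypic subspaces of $\X^\psi_\N$ with type in $\sect(j)$.

\begin{mnthm}\label{thmA}
\begin{enumerate}
\item[i)] The $K$-types of $\F^\psi_\N$ are those in $\bigcup_{j\in J_\N}\sect(j)$. Each has multiplicity two in $\F^\psi_\N$ and multiplicity one in $\X^\psi_\N$. In particular $\F^\psi_\n\neq0$ if and only if $J_\n\ne\emptyset$.
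\item[ii)] Each $\X^j_\N$ is a $(\g,K)$-submodule, and equals the module $\X_\N^{\xi_j,\nu_j}$ defined by generators in \cite{BM}. So these modules have sum $\X^\psi_\N$, and any two of them agree in every $K$-type that they share.
\item[iii)] The elements of $\M^j_\N$ are $\nu_j$-regular. Every exponentially decaying element of $\F^\psi_\N$ lies in $\W^\psi_\N$.
\end{enumerate}
\end{mnthm}

\begin{mnthm}\label{thmB}
Let $\psi$ be generic.
\begin{enumerate}
\item[i)] For $j\in J_\N$ the modules $\W^j_\N$ and $\M^j_\N$ are irreducible, and isomorphic to $H_K^{j,\nu_j}$ and to $H_K^{j,-\nu_j}$.
\item[ii)] $\F^\psi_\N=\bigoplus_{j\in J_\N}\bigl(\W^j_\N\oplus\M^j_\N\bigr)$.
\end{enumerate}
\end{mnthm}

\begin{mnthm}\label{thmC}
Let $\psi$ be integral and $\beta\in\CC^*$.
\begin{enumerate}
\item[i)] All $\W^j_\beta$ and $\M^j_\beta$ are reducible.
\item[ii)] $\F^\psi_\beta=\M^\psi_\beta\oplus\W^\psi_\beta$.
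\item[iii)] For $\X=\W$ or $\M$, the intersection $\bigcap_{j\in J(\psi)}\X^j_\beta$ is the only irreducible submodule of $\X^\psi_\beta$.
\end{enumerate}
\end{mnthm}

\begin{mnthm}\label{thmD}
Let $\psi$ be integral and $J_\n\ne\emptyset$.
\begin{enumerate}
\item[i)] For $j\in J_\n$ the modules $\V^j_\n$, $\W^j_\n$ and $\M^j_\n$ are reducible. They are isomorphic if all entries of the list $j_l,j_+,j_r$ lie in $J_\n$. If exactly two entries do, then $\M^j_\n\cong\V^j_\n\not\cong\W^j_\n$. If only one does, they are pairwise non-isomorphic.
\item[ii)] $\F^\psi_\n=\V^\psi_\n\oplus\W^\psi_\n$.
\item[iii)] Let $\tau^h_p$ occur in $\F^\psi_\n$. Let $e$ be the number of entries $j$ of the list with $j\in J_\n$ or $\tau^h_p\in\sect(j)$. Then
\[ \M^\psi_{\n;h,p}=\W^\psi_{\n;h,p}\iff e=1,\qquad \M^\psi_{\n;h,p}=\V^\psi_{\n;h,p}\iff e=3. \]
\item[iv)] In particular, $\M^\psi_\n=\V^\psi_\n$ if $J_\n=J(\psi)$. For $\ell>0$ these two modules always agree on $\sect(j_r)$, and if $m_0(j_+)<0$ then $\M^\psi_\n$ and $\W^\psi_\n$ agree on $\sect(j_l)\smallsetminus\sect(j_+)$. For $\ell<0$ interchange $j_l$ and $j_r$.
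\end{enumerate}
\end{mnthm}

Theorem~\ref{thmA} is proved in \S\ref{sect-special}, and the others in \S\ref{sect-str}. Theorems \ref{thmA} and \ref{thmB} contain the first two theorems of \cite[\S1.1]{BM}, Theorems \ref{thmA} and \ref{thmC} the third, and Theorems \ref{thmA} and \ref{thmD} the fourth. Theorem~\ref{thmD}~i) makes precise the assertion there that the three modules are in general not isomorphic.

\rmrk{Remarks}
The statements in \cite[\S1.1]{BM} have to be read with three conventions, which are explicit above.

(1) The condition $|h-2j|\le3p$ includes $h\equiv2j\bmod3$, and $m_0(j)\ge0$ includes $m_0(j)\in\ZZ$.

(2) For imaginary $\nu$ only one of $(j,\pm\nu)$ enters the direct sums. Either choice is allowed.

(3) In part v) of the fourth theorem the ``other'' parameters must include $j_+$, as they do in \cite[\S14.6]{BM}. Indeed, take $(j,\nu)=(-1,1)$, $\ell>0$ and $d=1$. Then $j_l=j_+=-1$, $j_r=2$, and $m_0(j_l)=0>m_0(j_r)$. In the $K$-type $\tau^{-2}_0$ the modules $\M$ and $\W$ are given by $M_{0,1/2}(z)=2\sinh(z/2)$ and $W_{0,1/2}(z)=e^{-z/2}$, so they differ.

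\section{$(\g,K)$-modules}\label{sect-gK}

We express products of shift operators in terms of the center of the enveloping algebra. This section is purely algebraic.

\medskip
We realize $G$ with the hermitian form $\mathrm{diag}(1,1,-1)$, and take $K=\mathrm S(\mathrm U(2)\times\mathrm U(1))$. Let $E_{ik}\in\g_c=\mathfrak{sl}_3(\CC)$ be the traceless parts of the matrix units. For a $(\g,K)$-module $V$ and $x,y\in\frac13\ZZ$ put
\[ V(x,y)=\{v\in V: E_{21}v=0,\ E_{11}v=-yv,\ E_{22}v=-xv\}. \]
On this space $E_{33}=x+y$. It is zero unless $p=y-x\in\ZZ_{\ge0}$. In that case it is the highest weight space of the $K$-type $\tau^h_p$ with $h=3(x+y)$. We identify this $K$-type with $(x,y)$. With $\ld=j/3$ we have
\[ \sect(j)=\{(\ld-b,\ld+a): a,b\in\ZZ_{\ge0}\}. \]
The \emph{shift operators} on $V(x,y)$ are
\begin{equation}\label{shift}
\begin{aligned}
U_1&=E_{23}, & D_1&=E_{31}E_{12}+pE_{32}=E_{12}E_{31}+(p+1)E_{32},\\
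U_2&=E_{31}, & D_2&=E_{23}E_{12}-pE_{13}=E_{12}E_{23}-(p+1)E_{13}.
\end{aligned}
\end{equation}
Since $E_{21}E_{12}v=pv$, their images are killed by $E_{21}$. So $U_1$, $D_1$, $U_2$, $D_2$ map $V(x,y)$ to $V(x-1,y)$, $V(x+1,y)$, $V(x,y+1)$, $V(x,y-1)$, respectively.

The \emph{Capelli determinant} is
\[ C(u)=\det\begin{pmatrix}E_{33}+u+1&E_{32}&E_{31}\\ E_{23}&E_{22}+u&E_{21}\\ E_{13}&E_{12}&E_{11}+u-1\end{pmatrix}, \]
where the factors of each term are written in the order of the columns. It has the form $u^3+C_2u+C_3$, and $C_2,C_3$ generate $ZU(\g)$; see \cite{HU} or \cite[\S2.3]{Mo}. So $\psi$ is encoded in the polynomial $P(u)=\psi(C(u))$. Moreover, $ZU(\g)$ acts on a vector $v$ by $\psi$ as soon as $C(u)v=P(u)v$ for two values of $u$.

\begin{lem}\label{lem-cap}
On $V(x,y)$ we have
\[ U_1D_1=C(x),\quad D_1U_1=C(x-1),\quad U_2D_2=C(y),\quad D_2U_2=C(y+1). \]
The operator $U_1$ commutes with $U_2$ and with $D_2$.
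\end{lem}

\begin{proof}
For $v\in V(x,y)$ put $v_1=E_{23}E_{12}E_{31}v$, $v_2=E_{13}E_{31}v$ and $v_3=E_{23}E_{32}v$. Expand along the last column and use $E_{21}v=0$:
\[ C(u)v=v_1-(u-x)v_2-(u-y-1)v_3+(u-x)(u-y-1)(u+x+y+1)v. \]
The commutation relations give
\begin{align*}
U_1D_1v&=v_1+(p+1)v_3, & D_1U_1v&=v_1+v_2+(p+2)\bigl(v_3+(2x+y)v\bigr),\\
D_2U_2v&=v_1-(p+1)v_2, & U_2D_2v&=v_1-pv_2+v_3-p(x+2y+1)v.
\end{align*}
These are the four stated values of $C(u)v$. Finally, $[E_{23},E_{31}]=E_{21}$ kills $v$, and $D_2U_1v=(E_{23}E_{12}-(p+1)E_{13})E_{23}v=U_1D_2v$.
\end{proof}

\begin{lem}\label{lem-sub}
\begin{enumerate}
\item[i)] A $K$-stable subspace $Y\subset V$ is a submodule if the shift operators map its highest weight vectors into $Y$.
\item[ii)] Let $Y$ be a module with character $\psi$ whose $K$-types are those of $\sect(j)$, each with multiplicity one. If $U_1$ and $U_2$ are injective on $Y$, then $\psi$ and $j$ determine $Y$ up to isomorphism.
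\item[iii)] If $P(j/3+a)\ne0$ for all integers $a\ne0$, then the injectivity in {\rm ii)} is automatic and $Y$ is irreducible.
\end{enumerate}
\end{lem}

\begin{proof}
i) Let $\mathfrak p$ be the span of $E_{13},E_{23},E_{31},E_{32}$. By \eqref{shift}, $\mathfrak pv\subset Y$ for all highest weight vectors $v\in Y$. Since $K$ normalizes $\mathfrak p$, we get $\mathfrak pY\subset Y$.

ii) Let $\ld=j/3$ and let $v$ span $Y(\ld,\ld)$. Then $v_{a,b}=U_2^aU_1^bv$ spans $Y(\ld-b,\ld+a)$. By Lemma~\ref{lem-cap},
\[ D_1v_{a,b}=P(\ld-b)\,v_{a,b-1},\qquad D_2v_{a,b}=P(\ld+a)\,v_{a-1,b}, \]
where vectors with a negative index are zero. For two such modules, take the $K$-isomorphism that matches these vectors. Its graph is a submodule by i).

iii) The products $D_1U_1=P(x-1)$ and $D_2U_2=P(y+1)$ are non-zero throughout the sector. So all shift operators between $K$-types of $Y$ are bijective.
\end{proof}

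\section{Explicit differentiation}\label{sect-diff}

We compute the shift operators on $K$-finite functions, with $\g$ acting by right differentiation.

\medskip
Put
\[ \bH=E_{13}+E_{31},\quad \bL=E_{12}+E_{32},\quad \bR=E_{23}-E_{21},\quad \bZ=E_{11}-E_{13}+E_{31}-E_{33}. \]
Then $\am(t)=\exp(\bH\log t)$, $\nm(b,r)=\exp(b\bL+\bar b\bR+ir\bZ)$ and $\mm(\zeta)=\mathrm{diag}(\zeta,\zeta^{-2},\zeta)$. We have $[\bH,\bL]=\bL$ and $[\bH,\bZ]=2\bZ$. On a function $n\am(t)\mapsto u(n)f(t)$ the element $\bH$ acts as $t\partial_t$. The elements $\bL,\bR,\bZ$ act on $u$, with extra factors $t,t,t^2$.

\rmrk{Functions on $N$}
On $\chi_\beta(\nm(b,r))=e^{2\pi i\re(\bar\beta b)}$ the elements $\bL,\bR,\bZ$ act by $\pi i\bar\beta$, $\pi i\beta$, $0$. Up to normalization the theta functions are
\[ \vartheta_m\bigl(\nm(b_1+ib_2,r)\bigr)=\sum_{k\in\ZZ}e^{2\pi i\ell(r-b_1(c/\ell+2k+b_2))}\,h_m\Bigl(\frac c{2\ell}+k+b_2\Bigr), \]
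where $h_m(\xi)=H_m(\sqrt{4\pi|\ell|}\,\xi)\,e^{-2\pi|\ell|\xi^2}$, with the Hermite polynomial $H_m$.

Complex conjugation is an automorphism of $G$. It preserves $K$, fixes $\am(t)$, inverts $\mm(\zeta)$, and sends $\nm(b,r)$ to $\nm(\bar b,-r)$. So the linear map $F(g)\mapsto F(\bar g)$ takes $\F_{\ell,c,d}$ to $\F_{-\ell,c,-d}$. It changes the signs of $j$ and $h$, and preserves submodules and the behavior in $t$. Therefore \emph{we assume from now on that $\ell>0$}.

The elements $\bL$ and $\bR$ act on $h_m$ as $-\frac i2(\partial_\xi+4\pi\ell\xi)$ and $\frac i2(\partial_\xi-4\pi\ell\xi)$. Hence
\begin{equation}\label{theta}
\bL\vartheta_m=-2im\sqrt{\pi\ell}\,\vartheta_{m-1},\qquad \bR\vartheta_m=-i\sqrt{\pi\ell}\,\vartheta_{m+1},\qquad \bZ\vartheta_m=2\pi\ell\,\vartheta_m.
\end{equation}
On $NA$ the element $\bZ$ thus acts as multiplication by $z$, where $z=2\pi\ell t^2$ in the non-abelian case and $z=0$ in the abelian case.

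\rmrk{Components}
The \emph{components} of $F\in C^\infty(G)_K(x,y)$ are the functions
\[ F_s=(E_{12}^sF)|_{NA}\qquad(0\le s\le p). \]
We put $F_s=0$ for other $s$. For a highest weight vector $v$ of type $(x,y)$ write $kv=\sum_s\Phi_s(k)E_{12}^sv$. Then $F(nak)=\sum_sF_s(na)\Phi_s(k)$, and every choice of smooth components occurs. Since $\mm(e^{i\theta})=\exp(-3i\theta E_{22})$, we have $\Phi_s(\mm(\zeta)k)=\zeta^{3(x+s)}\Phi_s(k)$.

Put $\delta=(d-3)/6$, so that $m_0(j)=\delta-j/3$. The elements of $\F_\N(x,y)$ are then given by
\begin{equation}\label{comp}
\begin{aligned}
F_s&=\chi_\beta\,f_s(t), & 0\le s&\le q:=p &&\text{if }\N=\beta,\\
F_s&=\vartheta_{\delta-x-s}\,f_s(t), & 0\le s&\le q:=\min(p,\delta-x) &&\text{if }\N=\n,
\end{aligned}
\end{equation}
with arbitrary smooth $f_s$, and $F_s=0$ for $s>q$. If $\delta-x\notin\ZZ_{\ge0}$, then $\F_\n(x,y)=0$.

\begin{lem}\label{lem-diff}
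For $F\in C^\infty(G)_K(x,y)$ we have
\begin{align*}
(U_1F)_s&=\bR F_s+\tfrac s2\,(\bH-\bZ+1-s-3x)F_{s-1},\\
(D_1F)_s&=(p-s)\bL F_s+\tfrac12(\bH+\bZ+s-1+3x)F_{s+1},\\
(U_2F)_s&=\tfrac12(\bH+\bZ+s+x+2y)F_s-s\bL F_{s-1},\\
(D_2F)_s&=\bR F_{s+1}-\tfrac{p-s}2\,(\bH-\bZ-s-2-x-2y)F_s.
\end{align*}
Here $0\le s\le p+1$ for $U_1,U_2$, and $0\le s\le p-1$ for $D_1,D_2$.
\end{lem}

\begin{proof}
Move $E_{12}^s$ to the right:
\begin{align*}
E_{12}^sU_1&=E_{23}E_{12}^s+sE_{13}E_{12}^{s-1}, & E_{12}^sD_1&=E_{31}E_{12}^{s+1}+(p-s)E_{32}E_{12}^s,\\
E_{12}^sU_2&=E_{31}E_{12}^s-sE_{32}E_{12}^{s-1}, & E_{12}^sD_2&=E_{23}E_{12}^{s+1}-(p-s)E_{13}E_{12}^s.
\end{align*}
In the leftmost factors substitute $E_{23}=\bR+E_{21}$, $E_{32}=\bL-E_{12}$, and
\[ 2E_{13}=\bH-\bZ+(E_{11}-E_{33}),\qquad 2E_{31}=\bH+\bZ-(E_{11}-E_{33}). \]
Now $E_{11}-E_{33}$ acts on $E_{12}^sF$ by $s-x-2y$, and $E_{21}E_{12}^sF=s(p+1-s)E_{12}^{s-1}F$. Restriction to $NA$ commutes with $\bH,\bL,\bR,\bZ$, and gives the formulas.
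\end{proof}

With \eqref{theta}, \eqref{comp} and Lemma~\ref{lem-sub}~i) this shows that $\F_\N$ is a $(\g,K)$-module.

\begin{lem}\label{lem-inj}
The operator $U_1$ is injective on every space $\F_\N(x,y)$. So is $U_2$ if $\N=\beta$, or if $\N=\n$ and $y<\delta$.
\end{lem}

\begin{proof}
If $F_s$ is the first non-zero component, then $(U_1F)_s=\bR F_s\ne0$. If $F_s$ is the last one, then $(U_2F)_{s+1}=-(s+1)\bL F_s$. This vanishes only if $\N=\n$ and $\delta-x-s=0$, which forces $\delta\le y$.
\end{proof}

\section{Central action}\label{sect-central}

We find the polynomial $P$, and then solve the eigenfunction condition on the lines $x=\ld$ with $P(\ld)=0$.

\medskip
Let $\psi=\psi[j,\nu]$ and $\ld=j/3$. An element of $H_K^{j,\nu}(x,y)$ can have only the component with $x+s=\ld$, and that is a multiple of $t^{2+\nu}$. So the $K$-types of $H^{j,\nu}_K$ are those of $\sect(j)$, with multiplicity one. On $H_K^{j,\nu}(\ld,\ld)$ we have $D_1=0$, and Lemma~\ref{lem-diff} gives $D_1U_1$. By Lemma~\ref{lem-cap},
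\begin{equation}\label{Pval}
P(\ld)=0,\qquad 4P(\ld-1)=\nu^2-(3\ld-2)^2 .
\end{equation}
Since $P$ is monic without quadratic term, it follows that
\[ P(u)=(u-\ld)(u-\ld^+)(u-\ld^-),\qquad \ld^\pm=\tfrac12(-\ld\pm\nu). \]
Thus $J(\psi)=\{j'\in\ZZ:P(j'/3)=0\}$. As $\ld-\ld^\pm=\frac12(j\mp\nu)$, the character is generic precisely if no root differs from $\ld$ by a non-zero integer. In the integral case the three roots are congruent modulo $\ZZ$, and not all equal.

In the rest of this section, and in Proposition~\ref{prop-edge}, we fix $j\in J_\N$, $\nu=\nu_j$ and $y\in\ld+\ZZ_{\ge0}$. We take $q$ as in \eqref{comp} for $x=\ld$. In the non-abelian case we put
\[ y^*=\max(y,\delta),\qquad \kappa=-y^*-\tfrac12(\ld+1). \]

\begin{prop}\label{prop-ode}
The map $F\mapsto g=t^{-q-2}f_q$ is a bijection from $\F^\psi_\N(\ld,y)$ onto the solution space of
\begin{equation}\label{ode}
\bH^2g=(\nu^2+4\pi^2|\beta|^2t^2)\,g\quad(\N=\beta),\qquad \bH^2g=(\nu^2-4\kappa z+z^2)\,g\quad(\N=\n).
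\end{equation}
The other components are given, with constants $c_s\ne0$, by
\begin{equation}\label{rec}
f_s=c_s\,t^{-1}(\bH+z+s-1+3\ld)f_{s+1}\qquad(0\le s<q).
\end{equation}
\end{prop}

\begin{proof}
Let $F\in\F_\N(\ld,y)$. Since $U_1$ is injective, $C(\ld)F=U_1D_1F$ vanishes if and only if $D_1F=0$. The equations $(D_1F)_s=0$ with $s<q$ are the relations \eqref{rec}. Those with $q\le s<p$ hold automatically, because $\bL\vartheta_0=0$. So $F\mapsto f_q$ identifies $\ker D_1$ with $C^\infty(0,\infty)$.

Let $D_1F=0$. Then $F\in\F^\psi_\N$ if and only if the function
\[ F'=\bigl(C(\ld-1)-P(\ld-1)\bigr)F=\bigl(D_1U_1-P(\ld-1)\bigr)F \]
is zero. As $C(\ld-1)$ is central, $F'$ lies in $\ker D_1$ too. So the only condition is $F'_q=0$.

Put $\mathsf A=\frac12(\bH-\bZ-q-3\ld)$ and $\mathsf B=\frac12(\bH+\bZ+q-2+3\ld)$. Then $\bL(\mathsf A+\frac12)=\mathsf A\bL$ and $[\mathsf A,\mathsf B]=\bZ$. Lemma~\ref{lem-diff} gives
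\begin{gather*}
(U_1F)_q=\bR F_q+q(\mathsf A+\tfrac12)F_{q-1},\qquad (U_1F)_{q+1}=(q+1)\mathsf AF_q,\\
(D_1U_1F)_q=(p+1-q)\bL(U_1F)_q+(\mathsf B-1)(U_1F)_{q+1}.
\end{gather*}
If $q\ge1$, then $(D_1F)_{q-1}=0$ says that $(p+1-q)\bL F_{q-1}=-\mathsf BF_q$. Hence, for all $q$,
\begin{align*}
(D_1U_1F)_q&=\bigl((p+1-q)\bL\bR-q\mathsf{AB}+(q+1)(\mathsf B-1)\mathsf A\bigr)F_q\\
&=\bigl((p+1-q)\bL\bR-q\bZ+(\mathsf B-q-1)\mathsf A\bigr)F_q .
\end{align*}
With $\bH'=\bH-q-2$ and $w=3\ld-2$ we have
\[ 4(\mathsf B-q-1)\mathsf A=(\bH'+\bZ+w)(\bH'-\bZ-w)=\bH'^2-(\bZ+w)^2-2\bZ . \]
By \eqref{Pval} we arrive at
\[ 4F'_q=\bigl(\bH'^2-\nu^2-z^2-(6\ld-2+4q)z+4(p+1-q)\bL\bR\bigr)F_q . \]
The operator $\bH'$ on $f_q$ corresponds to $\bH$ on $g$.

In the abelian case $z=0$, $q=p$ and $\bL\bR=-\pi^2|\beta|^2t^2$. This gives the first equation.

In the non-abelian case $\bL\bR F_q=-(m+1)zF_q$ with $m=\delta-\ld-q$, by \eqref{theta}. Since $q=p$ or $m=0$, we have $q+(p+1-q)(m+1)=y^*-\ld+1$. So the coefficient of $z$ is $-(4y^*+2\ld+2)=4\kappa$.
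\end{proof}

\section{Special Fourier term modules}\label{sect-special}

Each boundary condition selects a line of solutions of \eqref{ode}. The operator $U_1$ then carries these lines to all $K$-types. We drop the subscript $\N$.

\medskip
Each of the conditions in \S1.1 asks that the functions $t\mapsto F(n\am(t)k)$ lie in a vector space that is stable under $\bH$ and under multiplication by $t$. Such a condition is invariant under $K$. For $F\in\F(x,y)$ it means that all $f_s$ lie in that space. By Lemmas \ref{lem-diff} and \ref{lem-sub}~i) it defines a submodule. So $\W^\psi$, $\V^\psi$ and $\M^\psi$ are submodules.

\begin{prop}\label{prop-edge}
The space $\X^\psi(\ld,y)$ is the line on which $g$ is a multiple of the following function:
\[ \begin{array}{c|ccc}
&\W&\M&\V\\ \hline
\N=\beta&K_\nu(2\pi|\beta|t)&I_\nu(2\pi|\beta|t)&\\
\N=\n&t^{-1}W_{\kappa,\nu/2}(z)&t^{-1}M_{\kappa,\nu/2}(z)&t^{-1}V_{\kappa,\nu/2}(z)
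\end{array} \]
The elements of $\M^\psi(\ld,y)$ are $\nu$-regular.
\end{prop}

\begin{proof}
The recursion \eqref{rec} preserves the two decay conditions. So for $\W$ and $\V$ only $g$ matters, and the claim follows from (A2) in the appendix.

For the solution in the middle column, $f_q$ is $t^{q+2+\nu}$ times an entire function. Each of the $q$ steps of \eqref{rec} costs at most one factor $t$. So $F$ is $\nu$-regular. It remains to find one solution for which $F\notin\M^\psi$.

Equation \eqref{ode} has a regular singularity at $0$, with exponents $\pm\nu$. Suppose that some solution involves $\log t$. Then it gives $F\notin\M^\psi$, since continuation around $0$ acts semisimply on sums of $\nu_{j'}$-regular functions. Otherwise $\nu\ne0$, and there is a solution
\[ g=t^{-\nu}\sum_{m\ge0}a_mt^{2m}\quad(\N=\beta),\qquad g=t^{-\nu}e^{-z/2}\sum_{m\ge0}a_mz^m\quad(\N=\n), \]
with $a_0=1$. Substitution in \eqref{ode} gives, respectively,
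\begin{equation}\label{frob}
m(m-\nu)a_m=\pi^2|\beta|^2a_{m-1},\qquad m(m-\nu)a_m=(m+y^*-\ld^+)a_{m-1}.
\end{equation}
By \eqref{rec} we have $f_0=t^{2-\nu}(\gamma+O(t))$, where $\gamma$ is a non-zero multiple of $\prod_{s=1}^q(\ld+s-\ld^+)$.

If $\gamma=0$, then $\ld^+=\ld+s\le y$ for some integer $s$, and $\nu=j+2s$ is a positive integer. Then the coefficients of $a_{m-1}$ in \eqref{frob} are non-zero. Taking $m=\nu,\nu-1,\dots,1$ gives $a_0=0$, a contradiction. So $\gamma\ne0$.

If $\re\nu>0$, then $f_0$ is not $O(t^2)$ at $0$, whereas all components in $\M^\psi$ are. If $\re\nu=0$, then $\ld^\pm$ are not real, so $J(\psi)=\{j\}$, and $f_0$ is not $\nu$-regular. In both cases $F\notin\M^\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
i) Let $Y$ be $\F^\psi$ or $\X^\psi$, and let $(x,y)$ be any $K$-type. If $P(x)\ne0$, then the injective map $U_1:Y(x+1,y)\to Y(x,y)$ is also surjective, since $U_1D_1=P(x)$. We have $Y(y+1,y)=0$. So $Y(x,y)=0$ if $P$ has no root among $x,x+1,\dots,y$.

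Otherwise $Y(x,y)\cong Y(\mu,y)$ for the first such root $\mu$. If $3\mu\notin J_\N$, this space is zero by \eqref{comp}. If $3\mu\in J_\N$, it has dimension $2$, respectively $1$, by Propositions \ref{prop-ode} and \ref{prop-edge}. So these are upper bounds for all multiplicities, and no $K$-types occur outside the stated sectors. As $U_1$ is injective, it follows that
\begin{equation}\label{slide}
U_1^{\ld-x}:Y(\ld,y)\longrightarrow Y(x,y)\quad\text{is bijective for } (x,y)\in\sect(j),\ j=3\ld\in J_\N .
\end{equation}
This proves i).

ii) A shift operator can leave $\sect(j)$ in two ways: $D_1$ on the line $x=\ld$, and $D_2$ on the line $y=\ld$. In the first case $D_1=0$, as in the proof of Proposition~\ref{prop-ode}. In the second case $D_2U_1^b\X^\psi(\ld,\ld)=U_1^bD_2\X^\psi(\ld,\ld)=0$, so $D_2=0$ by \eqref{slide}. By Lemma~\ref{lem-sub}~i), $\X^j$ is a submodule.

We compare it with the definitions in \cite{BM}, where $U_1$ and $U_2$ are called $S^{-3}_1$ and $S^3_1$. Let $v$ be the function of type $(\ld,\ld)$ given by the table in Proposition~\ref{prop-edge}.

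In the generic case and in the abelian case, $\X^{\xi_j,\nu_j}$ is defined as the $K$-span of the vectors $U_2^aU_1^bv$; see \cite[\S\S10.2, 13.1]{BM}. These vectors lie in $\X^j$. They are non-zero, by Lemma~\ref{lem-sub}~iii) or Lemma~\ref{lem-inj}. So they fill all $K$-types of $\X^j$.

In the integral non-abelian case one applies $U_2^aU_1^b$ to two sequences of vectors; see \cite[\S\S14.2, 14.5]{BM}. The first consists of the elements of $\ker D_1$ of type $(\ld,\ld+p)$ whose last component is given by the table. The second consists of multiples of $U_1^pv$. (For $\ell<0$ the definition is the mirror image.) All these vectors lie in $\X^j$, and by \eqref{slide} the first sequence already generates it.

iii) The first assertion follows from \eqref{slide} and Proposition~\ref{prop-edge}. For the second, let $F\in\F^\psi(\ld,y)$ be outside $\W^\psi$. Then $g$ has an exponentially growing expansion as in (A2). Each step of \eqref{rec} multiplies its leading term by a non-zero monomial. So $f_0$ grows exponentially, and so does $(U_1^bF)_0=\bR^bF_0$. By \eqref{slide}, every decaying highest weight vector lies in $\W^\psi$. The decaying elements form a $K$-stable space, so this suffices.
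\end{proof}

\section{Submodule structure}\label{sect-str}

It remains to compare the three lines in each $K$-type, and to see where shift operators vanish.

\begin{lem}\label{lem-pos}
We have $\F^\psi_\beta=\M^\psi_\beta\oplus\W^\psi_\beta$ and $\F^\psi_\n=\V^\psi_\n\oplus\W^\psi_\n$. For $j\in J_\n$ and $(x,y)\in\sect(j)$,
\begin{align*}
\M^\psi_\n(x,y)=\W^\psi_\n(x,y)&\iff \ld^--y^*\in\ZZ_{\ge1},\\
\M^\psi_\n(x,y)=\V^\psi_\n(x,y)&\iff y^*-\ld^+\in\ZZ_{\ge0}.
\end{align*}
\end{lem}

\begin{proof}
By \eqref{slide} we may take $x=\ld$. Apply Proposition~\ref{prop-edge} and (A3), with
\[ \tfrac12+\tfrac\nu2-\kappa=1+y^*-\ld^-,\qquad \tfrac12+\tfrac\nu2+\kappa=\ld^+-y^*. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
No root of $P$ differs from $\ld$ by a non-zero integer. So Lemma~\ref{lem-sub} applies to $\W^j$, $\M^j$ and $H_K^{j,\pm\nu_j}$, and gives i). For the same reason the sectors of different elements of $J(\psi)$ are disjoint, and $\ld^-\notin y^*+\ZZ_{\ge1}$. So ii) follows from Lemma~\ref{lem-pos} and Theorem~\ref{thmA}~i).
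\end{proof}

Now let $\psi$ be integral. The roots of $P$ are $\ld_1=j_l/3$, $\ld_2=j_+/3$ and $\ld_3=j_r/3$, with $\ld_1<\ld_3$.

\begin{lem}\label{lem-red}
All modules $\X^j$ are reducible.
\end{lem}

\begin{proof}
Take a root $\mu\ne\ld$. If $3\mu\in J_\N$, then $\X^j\cap\X^{3\mu}$ is a proper non-zero submodule.

Otherwise $\mu>\delta\ge\ld$. Since $U_2D_2=P(\mu)=0$ on $\X^j(\ld,\mu)$, one of the maps $U_2$, $D_2$ between the lines $\X^j(\ld,\mu-1)$ and $\X^j(\ld,\mu)$ is zero. It commutes with $U_1$, so by \eqref{slide} it is zero for all $x\le\ld$. Hence the $K$-types with $y<\mu$, or those with $y\ge\mu$, form a submodule of $\X^j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Parts i) and ii) are in Lemmas \ref{lem-red} and \ref{lem-pos}. The intersection $Y$ in iii) has the $K$-types with $x\le\ld_1$ and $y\ge\ld_3$. There $P(x-1)\ne0$ and $P(y+1)\ne0$. So all shift operators between $K$-types of $Y$ are bijective, and $Y$ is irreducible. Every non-zero submodule of $\X^\psi$ meets $Y$, because $U_1$ and $U_2$ are injective.
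\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Part ii) is in Lemma~\ref{lem-pos}.

Let $(x,y)\in\sect(j)$ with $j\in J_\n$. A root $\mu$ has $3\mu\in J_\n$ if and only if $\mu\le\delta$. For a root $\mu>\delta$ we have $x<\mu$, so $(x,y)\in\sect(3\mu)$ if and only if $\mu\le y$. Thus $e$ is the number of roots that are at most $y^*$, counted with multiplicity. Since $\ld\le y^*$ and $\ld^-\le\ld^+$, Lemma~\ref{lem-pos} is exactly iii). In the three situations of iv) we have $\ld_3\le\delta$, $\ld_3\le y$ and $y^*<\ld_2$, respectively. This proves iv).

We turn to i). Reducibility is Lemma~\ref{lem-red}. For the rest we use two observations from Lemma~\ref{lem-diff}.
\begin{itemize}
\item If $U_2F=0$, then the first non-zero $f_s$ is a multiple of some $t^\alpha e^{-z/2}$. So $U_2$ is injective on $\V^\psi$.
\item If $D_2F=0$ and $y>\delta$, then $q<p$, and the last non-zero $f_s$ is a multiple of some $t^\alpha e^{z/2}$. So $D_2$ is injective on $\W^\psi(x,y)$ for $y>\delta$.
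\end{itemize}
For a root $\mu>\delta$ both products of $U_2$ and $D_2$ between $(x,\mu-1)$ and $(x,\mu)$ vanish. Hence, for $x\le\ld$,
\begin{equation}\label{ker}
\ker U_2|_{\F^\psi(x,\mu-1)}=\W^\psi(x,\mu-1),\qquad \ker D_2|_{\F^\psi(x,\mu)}=\V^\psi(x,\mu).
\end{equation}
On all other $K$-types of $\sect(j)$ the operator $U_2$ is injective, because $P(y+1)\ne0$ or $y<\delta$.

If $\ld_3\le\delta$, then $U_2$ is always injective, and the three modules are isomorphic by Lemma~\ref{lem-sub}~ii).

Let $\ld_3>\delta$. By iii) and \eqref{ker}, $D_2$ kills the line $\M^j(\ld,\ld_3)=\V^j(\ld,\ld_3)$ but not $\W^j(\ld,\ld_3)$. So $\W^j$ is isomorphic to neither of the other two modules.

If moreover $\ld_2\le\delta$, then $U_2$ has a kernel only for $y=\ld_3-1$. There $e=2$, so that $\M^j(x,y)\ne\W^j(x,y)$. Hence $U_2$ is injective on $\M^j$, and $\M^j\cong\V^j$ by Lemma~\ref{lem-sub}~ii).

If $\ld_2>\delta$, then $e=1$ for $y=\ld_2-1$. So $U_2$ kills $\M^j(\ld,\ld_2-1)$, and $\M^j\not\cong\V^j$.
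\end{proof}

\appendix
\section{Special functions}

The equations \eqref{ode} are the modified Bessel equation in the variable $2\pi|\beta|t$, and the Whittaker equation with parameters $(\kappa,\mu)$, $\mu=\nu/2$, for $tg$ as a function of $z$. The substitution $z\mapsto e^{\pi i}z$ changes $\kappa$ into $-\kappa$. So
\[ V_{\kappa,\mu}(z)=-W_{-\kappa,\mu}(e^{\pi i}z) \]
is a solution as well; it is the one used in \cite{BM}. For $\re\nu\ge0$ we use the following facts from \cite[\S\S10.25, 10.28, 10.40, 13.14, 13.19]{DLMF}.

\begin{enumerate}
\item[(A1)] The functions $I_\nu(2\pi|\beta|t)$ and $t^{-1}M_{\kappa,\mu}(z)$ are $t^\nu$ times a non-zero entire function of $t$.
\item[(A2)] The functions $K_\nu$ and $W_{\kappa,\mu}$ decay exponentially on the positive axis, with all derivatives. Every solution $g$ not proportional to the decaying one has a termwise differentiable asymptotic expansion as $t\uparrow\infty$. Its leading term is a non-zero multiple of $t^\alpha e^{2\pi|\beta|t}$, respectively $t^\alpha e^{z/2}$, for some $\alpha$. Applied with $-\kappa$, this shows that $V_{\kappa,\mu}$ spans the solutions that decay along $\arg z=-\pi$, that is, along $\arg t=-\pi/2$.
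\item[(A3)] The pairs $I_\nu,K_\nu$ and $V_{\kappa,\mu},W_{\kappa,\mu}$ are linearly independent. The Wronskians of $M_{\kappa,\mu}$ with $W_{\kappa,\mu}$ and with $V_{\kappa,\mu}$ are non-zero multiples of $1/\Gamma(\frac12+\mu-\kappa)$ and $1/\Gamma(\frac12+\mu+\kappa)$, respectively.
\end{enumerate}

\end{document}
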